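# A short proof of the Rademacher theorem for Banach homogeneous group targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnani and Rajala proved that a Lipschitz map from an arbitrary subset of a Carnot group into a Banach homogeneous group is Pansu differentiable almost everywhere, provided the first layer of the target has the Radon–Nikodym property. We prove this with three short lemmas. Measure theory is applied only to the first layer of the map. Each higher layer $j$ is handled by one inequality, $\alpha\le 2^{1-j}\alpha$, obtained by cutting a horizontal segment in half. The proof also shows, without the Radon–Nikodym property, that a Lipschitz map is differentiable at a density point if and only if its first layer is.

## 1. Introduction

### 1.1. The theorem

A *Banach homogeneous group* is a Banach space $(M,|\cdot|)$ with a decomposition $M=H_1\oplus\dots\oplus H_\iota$ into closed subspaces and a continuous Lie bracket such that $[H_i,H_j]\subset H_{i+j}$, where $H_k=\{0\}$ for $k>\iota$. The group product is the Baker–Campbell–Hausdorff (BCH) series, which is a finite sum. Let $\pi_j$ be the projection onto $H_j$. The *dilations* $\delta_r=\sum_j r^j\pi_j$, $r>0$, are automorphisms. As in [MR], put
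$$\|p\|=\max_j\sigma_j|\pi_jp|^{1/j},\qquad \rho(p,q)=\|p^{-1}q\|,$$
where $\sigma_1=1$ and the constants $\sigma_j>0$ are chosen so that $\rho$ is a distance.

A *Carnot group* is a finite-dimensional group $G=V_1\oplus\dots\oplus V_\kappa$ of this kind with $[V_1,V_j]=V_{j+1}$ for all $j$. We fix a continuous left-invariant distance $d$ on $G$ with $d(\delta_rx,\delta_ry)=r\,d(x,y)$, and write $\|u\|=d(0,u)$ for $u\in G$. Null sets and density points refer to the Haar outer measure $\mu$.

An *h-homomorphism* is a continuous group homomorphism that commutes with dilations. Let $A\subset G$. A map $f:A\to M$ is *differentiable* at a density point $x\in A$ of $A$ if there is an h-homomorphism $L:G\to M$ such that
$$\rho\big(f(x)^{-1}f(y),\,L(x^{-1}y)\big)=o\big(d(x,y)\big)\qquad\text{as }y\to x,\ y\in A.$$

A Banach space has the *Radon–Nikodym property* (RNP) if every Lipschitz curve in it is differentiable almost everywhere; see [BL, Chapter 5].

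**Theorem A** (Magnani–Rajala [MR, Theorem 1.1]). *Let $G$ be a Carnot group, $A\subset G$ any set, and $M$ a Banach homogeneous group whose first layer $H_1$ has the RNP. Then every Lipschitz map $f:A\to M$ is differentiable at almost every point of $A$.*

The set $A$ need not be measurable. The group $M$ need not be separable or generated by $H_1$, and the higher layers need not have the RNP.

### 1.2. Previous proofs

Pansu [P] proved the theorem for open sets $A$ and Carnot targets. Measurable domains were treated by Vodop'yanov and Ukhlov [VU] and by Magnani [M]. For Banach space targets with the RNP, see Cheeger and Kleiner [CK].

The proof of the general theorem in [MR] has two stages.

1. The case $A\subset\mathbb R$ [MR, Theorem 3.1] is proved by subdividing an interval into $n$ pieces and expanding products with Dynkin's formula. The resulting brackets are estimated by Bochner integrals in a long induction.
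2. The passage from curves to $G$ uses the theorems of Lusin and Egorov and two families of approximating points.

Magnani, Pinamonti and Speight [MPS] gave an alternative proof by porosity, the simplest previous one that I know. It replaces the second stage, using Hölder estimates for products, a separable reduction of the target group, and a technical measurability argument. It quotes the first stage from [MR]. The extension to these targets in [ALM, Remark 7.4] also relies on [MR, Theorem 3.1].

For Carnot targets and open domains there are other arguments, based on the differential equation of a horizontal curve [LD] or on compactness of blow-ups [KMX, Appendix A]. They do not apply as they stand to Theorem A, where $A$ may contain no curves, $f$ may have no Lipschitz extension, and $M$ need not be locally compact.

### 1.3. What is new

We give a proof of Theorem A that replaces both stages. It uses no result of the papers above and no case of Pansu's theorem. Its analytic inputs are the definition of the RNP, Fubini's theorem and the Lebesgue density theorem.

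The simplification comes from reversing the usual order. We first show that the base point of a horizontal difference quotient may be moved, and we do so only for the Banach-valued map $\pi_1\circ f$ (Lemma 1). Once base points may move, the two halves of an admissible segment are again admissible. A contraction argument then disposes of the higher layers (Lemma 2), and the rest is algebra and compactness in $G$ (Lemma 3).

No bracket is estimated and no vector-valued function is integrated. The theorems of Lusin and Egorov are not used, and measurability is immediate because the auxiliary sets are closed.

Lemmas 2 and 3 hold at every density point, so we also obtain a statement with no exceptional set. Here $H_1$ is regarded as a commutative group with one layer.

**Theorem B.** *Let $M$ be any Banach homogeneous group, $A\subset G$, $f:A\to M$ Lipschitz, and $x\in A$ a density point of $A$. Then $f$ is differentiable at $x$ if and only if $\pi_1\circ f:A\to H_1$ is differentiable at $x$.*

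**Credit for ideas.** Derivatives with moving base points, and their study by countable decompositions and porosity, come from Banach space theory [PZ, LP]. They were brought to Carnot groups in [PS, MPS]. Building the differential from horizontal directions is Pansu's idea. The principle that the first layer controls the map is used in [P, MR, KMX]. The gain $2^{1-j}$ is the mechanism behind uniqueness in Lyons' extension theorem [L], and it appears as $n^{1-j}$ in the subdivision argument of [MR].

## 2. Standard facts

**The product.** The identity is $0$, and $(sp)(tp)=(s+t)p$ for real $s,t$. Every nonlinear BCH term is an iterated bracket, so the grading gives
$$\pi_j(pq)=\pi_jp+\pi_jq+R_j(p,q),\tag{1}$$
where $R_1=0$ and $R_j$ is a continuous function of the components of $p$ and $q$ of index less than $j$. Since $pp=2p$, we have $R_j(p,p)=0$. The product is continuous, and $\|p_n\|\to0$ exactly when $|p_n|\to0$. Hence $\rho$ induces the norm topology of $M$.

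**Density.** The distance $d$ induces the usual topology of $G$, and closed balls are compact. The measure $\mu$ is left and right invariant, and $\mu(B(x,r))=cr^Q$ for constants $c,Q>0$ [FS, Chapter 1]. Thus $\mu$ is doubling, and almost every point of any set $E\subset G$ is a density point of $E$. This is [H, Theorem 1.8], applied to the indicator of a measurable hull of $E$. We use density in the following form.

> **(D)** If $x$ is a density point of $E$, $r_n\to0^+$ and $d(x,y_n)=O(r_n)$, then there are $e_n\in E$ with $d(e_n,y_n)=o(r_n)$.

Otherwise, for some $\varepsilon,C>0$ and infinitely many $n$, the ball $B(y_n,\varepsilon r_n)\subset B(x,Cr_n)$ would miss $E$. It fills the fixed fraction $(\varepsilon/C)^Q$ of the larger ball, which contradicts density.

**Generation.** We include the proof of the following classical fact.

> **(G)** A dilation-invariant subgroup $S\subset G$ that contains a basis of $V_1$ equals $G$.

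Let $G_j=V_j\oplus\dots\oplus V_\kappa$ and $W_j=\pi_j(S\cap G_j)$. By (1) and dilation invariance, $W_j$ is a linear subspace of $V_j$, and $W_1=V_1$. If $u\in S$ and $w\in S\cap G_j$, then $uwu^{-1}w^{-1}$ lies in $S\cap G_{j+1}$ and has $(j+1)$-th component $[\pi_1u,\pi_jw]$. By induction, $W_j=V_j$ for all $j$. Hence $G_j\subset SG_{j+1}$ for all $j$. Since $G_{\kappa+1}=\{0\}$, we get $G=S$.

## 3. Chords

Let $f:A\to M$ be Lipschitz. Multiplying $d$ by a constant, we may assume that $f$ is $1$-Lipschitz. By (1), the map
$$g=\pi_1\circ f:A\to H_1$$
is then $1$-Lipschitz for the Banach norm. For $r>0$ write
$$\Delta_r(a,b)=\delta_{1/r}(a^{-1}b),\qquad \Delta_rf(a,b)=\delta_{1/r}\big(f(a)^{-1}f(b)\big).$$
Clearly
$$\Delta_r(a,b)=\Delta_r(a,c)\,\Delta_r(c,b),\qquad \Delta_r(b,a)=\Delta_r(a,b)^{-1},\qquad \Delta_{r/\lambda}(a,b)=\delta_\lambda\Delta_r(a,b),\tag{2}$$
and the same identities hold for $\Delta_rf$.

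**Definition.** Let $x\in A$ be a density point of $A$, and let $u\in G$. A *$u$-chord at $x$* is a sequence $(a_n,b_n,r_n)$ with $a_n,b_n\in A$ and $r_n\to0^+$ such that
$$d(x,a_n)=O(r_n)\qquad\text{and}\qquad \Delta_{r_n}(a_n,b_n)\to u.$$
Its *quotients* are the elements $\Delta_{r_n}f(a_n,b_n)$. We write $\partial_uf(x)=\xi$ if the quotients of **every** $u$-chord at $x$ converge to $\xi$. We define $\partial_ug(x)$ in the same way, using
$$\frac{g(b_n)-g(a_n)}{r_n}=\pi_1\Delta_{r_n}f(a_n,b_n).$$

The condition $\Delta_{r_n}(a_n,b_n)\to u$ says exactly that $d(b_n,a_n\delta_{r_n}u)=o(r_n)$. In particular, a chord also satisfies $d(x,b_n)=O(r_n)$. Chords at $x$ have four simple properties.

**(C1) Existence.** Let $a_n\in A$, $r_n\to0^+$ and $d(x,a_n)=O(r_n)$; for example, $a_n=x$ and $r_n=1/n$. For each $u\in G$ there are $c_n\in A$ such that $(a_n,c_n,r_n)$ is a $u$-chord. This is (D) with $E=A$ and $y_n=a_n\delta_{r_n}u$.

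**(C2) Splitting.** Every $uw$-chord $(a_n,b_n,r_n)$ splits into a $u$-chord $(a_n,c_n,r_n)$ and a $w$-chord $(c_n,b_n,r_n)$. Indeed, take $c_n$ from (C1). By (2), $\Delta_{r_n}(c_n,b_n)\to u^{-1}uw=w$.

**(C3) Reversal and rescaling.** If $(a_n,b_n,r_n)$ is a $u$-chord, then by (2), $(b_n,a_n,r_n)$ is a $u^{-1}$-chord and $(a_n,b_n,r_n/\lambda)$ is a $\delta_\lambda u$-chord.

**(C4) Boundedness.** Every $u$-chord satisfies $\limsup_n\|\Delta_{r_n}f(a_n,b_n)\|\le\|u\|$, because $f$ is $1$-Lipschitz.

## 4. The proof

### The first layer

**Lemma 1.** *If $H_1$ has the RNP and $v\in V_1$, then $\partial_vg(x)$ exists for almost every $x\in A$.*

*Proof.* Extend $g$ by continuity to a $1$-Lipschitz map on $\bar A$. The closed linear span $X\subset H_1$ of $g(\bar A)$ is separable. Let $Z$ be a countable dense subset of $X$. For $\zeta\in Z$ and integers $k,m\ge1$, let $E_{k,\zeta,m}$ be the set of $x\in\bar A$ such that
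$$|g(y)-g(x)-t\zeta|\le \frac tk+d(y,x\delta_tv)\qquad\text{for all }y\in\bar A\text{ and }0<t<\frac1m.\tag{3}$$
These sets are closed.

*Step 1: for each $k$, the Borel set $N_k=\bar A\setminus\bigcup_{\zeta,m}E_{k,\zeta,m}$ is null.*

Fix $z\in G$ and consider the line $\ell(s)=z\cdot(sv)$, $s\in\mathbb R$. Since $v\in V_1$, for $t>0$ we have $\ell(s+t)=\ell(s)\delta_tv$. In particular, $\ell$ is Lipschitz. Suppose that the closed set $T=\ell^{-1}(\bar A)$ is nonempty. Extend $g\circ\ell$ from $T$ to a Lipschitz curve $\gamma:\mathbb R\to X$, affine on the bounded gaps of $T$ and constant on the unbounded ones.

By the RNP, almost every $s\in T$ is a density point of $T$ at which $\gamma'(s)\in X$ exists. Fix such an $s$ and put $x=\ell(s)$. By density, as $t\to0^+$ we can choose $\tau=t+o(t)$ with $s+\tau\in T$. For every $y\in\bar A$,
$$\begin{aligned}|g(y)-g(x)-t\gamma'(s)|&\le d\big(y,\ell(s+\tau)\big)+|\gamma(s+\tau)-\gamma(s)-t\gamma'(s)|\\ &\le d(y,x\delta_tv)+o(t),\end{aligned}$$
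where $o(t)$ does not depend on $y$. Hence $x\in E_{k,\zeta,m}$ if $|\zeta-\gamma'(s)|<1/k$ and $m$ is large.

Thus $\ell^{-1}(N_k)$ is null for every $z$. Right invariance of $\mu$ and Fubini's theorem give
$$\mu(N_k)=\int_0^1\!\!\int_G\mathbf 1_{N_k}\big(z\cdot(sv)\big)\,d\mu(z)\,ds=0.$$

*Step 2: moving the base point.*

Almost every $x\in A$ is a density point of $A$, lies in no $N_k$, and is a density point of each of the countably many sets $E_{k,\zeta,m}$ that contain it. Fix such an $x$. For each $k$, choose a set $E_{k,\zeta_k,m_k}$ containing $x$.

Let $(a_n,b_n,r_n)$ be any $v$-chord at $x$, and fix $k$. By (D), there are $e_n\in E_{k,\zeta_k,m_k}$ with $d(e_n,a_n)=o(r_n)$. Then
$$\Delta_{r_n}(e_n,b_n)=\Delta_{r_n}(e_n,a_n)\,\Delta_{r_n}(a_n,b_n)\to v,$$
that is, $d(b_n,e_n\delta_{r_n}v)=o(r_n)$. For large $n$, apply (3) at the point $e_n$ with $y=b_n$ and $t=r_n$. Since $|g(e_n)-g(a_n)|=o(r_n)$, we obtain
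$$\limsup_{n\to\infty}\left|\frac{g(b_n)-g(a_n)}{r_n}-\zeta_k\right|\le\frac1k.\tag{4}$$
A $v$-chord exists by (C1), so (4) implies $|\zeta_k-\zeta_l|\le1/k+1/l$. Therefore $\zeta_k$ converges to some $\xi\in H_1$. The $\zeta_k$ do not depend on the chord, so (4) gives $\partial_vg(x)=\xi$. ∎

### The higher layers

In the next two lemmas, $x\in A$ is any density point of $A$, all chords are at $x$, and the RNP is not assumed.

**Lemma 2.** *If $v\in V_1$ and $\partial_vg(x)=\xi\in H_1$, then $\partial_vf(x)=\xi$.*

*Proof.* By hypothesis, the first components of the quotients of every $v$-chord tend to $\xi$. We show by induction on $j\ge2$ that the $j$-th components tend to $0$ for every $v$-chord. Let
$$\alpha=\sup_{v\text{-chords}}\ \limsup_{n\to\infty}\big|\pi_j\Delta_{r_n}f(a_n,b_n)\big|.$$
By (C4), $\alpha\le(\|v\|/\sigma_j)^j<\infty$.

Take any $v$-chord $(a_n,b_n,r_n)$. Since $v=(\delta_{1/2}v)(\delta_{1/2}v)$, properties (C2) and (C3) give $c_n\in A$ such that both halves
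$$(a_n,c_n,r_n/2)\qquad\text{and}\qquad(c_n,b_n,r_n/2)$$
are again $v$-chords. Let $p_n$ and $q_n$ be their quotients. By (2), $\Delta_{r_n}f(a_n,b_n)=\delta_{1/2}(p_nq_n)$. So (1) gives
$$\pi_j\Delta_{r_n}f(a_n,b_n)=2^{-j}\big(\pi_jp_n+\pi_jq_n+R_j(p_n,q_n)\big).$$

By the hypothesis and the induction, the components of $p_n$ and $q_n$ of index less than $j$ converge to those of $\xi$. Hence $R_j(p_n,q_n)\to R_j(\xi,\xi)=0$. Taking the upper limit of the norms, and then the supremum over chords, we get
$$\alpha\le2^{-j}(\alpha+\alpha)=2^{1-j}\alpha.$$
Since $j\ge2$ and $\alpha$ is finite, $\alpha=0$. ∎

### All directions

**Lemma 3.** *If $\partial_vf(x)$ exists for every $v$ in a basis of $V_1$, then $f$ is differentiable at $x$.*

*Proof.* Let $S$ be the set of $u\in G$ for which $L(u):=\partial_uf(x)$ exists. Let $u,w\in S$. By (C2) and (2), the quotients of any $uw$-chord are the products of the quotients of a $u$-chord and those of a $w$-chord. Hence $uw\in S$ and $L(uw)=L(u)L(w)$. Likewise, (C3) and (2) show that $u^{-1}\in S$ and $\delta_\lambda u\in S$, with $L(\delta_\lambda u)=\delta_\lambda L(u)$.

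By (G), $S=G$. By (C4), $\|L(u)\|\le\|u\|$, so the homomorphism $L$ is $1$-Lipschitz. It is therefore an h-homomorphism.

Let $y_n\in A\setminus\{x\}$ tend to $x$. Put $r_n=d(x,y_n)$ and $u_n=\Delta_{r_n}(x,y_n)$. We must show that
$$\frac{\rho\big(f(x)^{-1}f(y_n),L(x^{-1}y_n)\big)}{r_n}=\rho\big(\Delta_{r_n}f(x,y_n),\,L(u_n)\big)\tag{5}$$
tends to $0$. Since $\|u_n\|=1$, every subsequence has a further subsequence along which $u_n$ converges to some $u\in G$. Along it, $(x,y_n,r_n)$ is a $u$-chord, so both arguments on the right of (5) tend to $L(u)$. Hence (5) tends to $0$. ∎

### Conclusion

**Proof of Theorem A.** Fix a basis of $V_1$. By Lemma 1, almost every $x\in A$ is a density point of $A$ at which $\partial_vg(x)$ exists for each of the finitely many basis vectors $v$. By Lemmas 2 and 3, $f$ is differentiable at every such $x$. ∎

**Proof of Theorem B.** If $f$ has differential $L$ at $x$, then $g$ has differential $\pi_1\circ L$, because $\pi_1:M\to H_1$ is a $1$-Lipschitz h-homomorphism.

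Conversely, suppose that $g$ has differential $K:G\to H_1$ at $x$. For $v\in V_1$ and any $v$-chord at $x$,
$$\frac{g(b_n)-g(a_n)}{r_n}=\frac{K(x^{-1}b_n)-K(x^{-1}a_n)}{r_n}+o(1)=K\big(\Delta_{r_n}(a_n,b_n)\big)+o(1)\to K(v).$$
Thus $\partial_vg(x)$ exists for all $v\in V_1$, and Lemmas 2 and 3 apply. ∎

## References

[ALM] G. Antonelli, E. Le Donne, A. Merlo, *Carnot rectifiability and Alberti representations*, arXiv:2302.01376.

[BL] Y. Benyamini, J. Lindenstrauss, *Geometric Nonlinear Functional Analysis, Vol. 1*, AMS Colloquium Publications 48, 2000.

[CK] J. Cheeger, B. Kleiner, *Differentiability of Lipschitz maps from metric measure spaces to Banach spaces with the Radon–Nikodým property*, Geom. Funct. Anal. 19 (2009), 1017–1028.

[FS] G. B. Folland, E. M. Stein, *Hardy Spaces on Homogeneous Groups*, Princeton University Press, 1982.

[H] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

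[KMX] B. Kleiner, S. Müller, X. Xie, *Pansu pullback and exterior differentiation for Sobolev maps on Carnot groups*, arXiv:2007.06694.

[L] T. J. Lyons, *Differential equations driven by rough signals*, Rev. Mat. Iberoamericana 14 (1998), 215–310.

[LD] E. Le Donne, *Metric Lie Groups. Carnot–Carathéodory spaces from the homogeneous viewpoint*, arXiv:2410.07291.

[LP] J. Lindenstrauss, D. Preiss, *On Fréchet differentiability of Lipschitz maps between Banach spaces*, Ann. of Math. 157 (2003), 257–288.

[M] V. Magnani, *Differentiability and area formula on stratified Lie groups*, Houston J. Math. 27 (2001), 297–323.

[MPS] V. Magnani, A. Pinamonti, G. Speight, *Porosity and differentiability of Lipschitz maps from stratified groups to Banach homogeneous groups*, Ann. Mat. Pura Appl. 199 (2020), 1197–1220; arXiv:1706.01782.

[MR] V. Magnani, T. Rajala, *Radon–Nikodym property and area formula for Banach homogeneous group targets*, Int. Math. Res. Not. IMRN 2014, no. 23, 6399–6430; arXiv:1201.3201.

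[P] P. Pansu, *Métriques de Carnot–Carathéodory et quasiisométries des espaces symétriques de rang un*, Ann. of Math. 129 (1989), 1–60.

[PS] A. Pinamonti, G. Speight, *Porosity, differentiability and Pansu's theorem*, arXiv:1603.04818.

[PZ] D. Preiss, L. Zajíček, *Directional derivatives of Lipschitz functions*, Israel J. Math. 125 (2001), 1–27.

[VU] S. K. Vodop'yanov, A. D. Ukhlov, *Approximately differentiable transformations and change of variables on nilpotent groups*, Siberian Math. J. 37 (1996), 62–78.
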